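# Exact P–V criticality, triple points and tricritical points: Brans–Dicke–Born–Infeld vs Einstein–Born–Infeld–dilaton black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $P$–$V$ criticality of Brans–Dicke–Born–Infeld black holes has been studied numerically, and only Van der Waals behavior was found. We solve the criticality conditions in closed parametric form, for these black holes and for their Einstein–Born–Infeld–dilaton counterparts. We trace the reported difference between the Einstein and Jordan frames to a horizon-dependent pressure. With the pressure that obeys the first law, we then prove a necessary and sufficient condition for a triple point. For the known Brans–Dicke solutions, the small/large transition survives for every Born–Infeld parameter if and only if $\omega>-1$, and triple points occur in exactly five, six, seven and eight spacetime dimensions. In four dimensions, triple points occur for the usual dilatonic Lagrangian exactly when $0<\alpha^2<1/5$, and for a family of Brans–Dicke solutions at every $\omega>-3/2$. Each range ends at a tricritical point with exponents $\beta'=1/4$, $\gamma'=1$, $\delta'=5$, which we locate exactly.

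## I. INTRODUCTION

Born–Infeld (BI) electrodynamics [2] bounds the field of a point charge, and it appears together with a dilaton in the low-energy limit of open string theory. Brans–Dicke (BD) theory [3] is the simplest theory in which a scalar multiplies the curvature. Two couplings of a scalar to the BI field are in use. The "old" Lagrangian has exact black holes with two Liouville potentials [4], which generalize the Maxwell solutions of Ref. [5]. The "new" Lagrangian is the conformal image of BD-BI theory [1, 6].

When the cosmological constant is treated as a pressure [7], charged black holes behave like a Van der Waals fluid [8]. Einstein-BI black holes also show a reentrant transition in four dimensions [9], but not in higher dimensions [10]. Hendi, Moradi Tad, Armanfard and Talezadeh [1] extended this analysis to BD-BI black holes. They regarded an analytic treatment as impossible, and located one Van der Waals critical point numerically for $n=4,5,6$ and $\omega=50,100,300$. Their critical values differ between the two frames. The same solutions were later studied through geometrical thermodynamics [11].

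For the old Lagrangian, Ref. [12] obtained the critical point for large and small BI parameter and found Van der Waals exponents. Ref. [13] found reentrant and zeroth-order transitions numerically. Both use a pressure that depends on the horizon radius, as does Ref. [1]. The Maxwell-dilaton case was solved with the constant pressure $-\Lambda/8\pi$ in Ref. [14], whose pressure and specific volume we adopt.

Triple points are known for rotating and Gauss–Bonnet black holes [15], for BI black holes in massive and Gauss–Bonnet gravity [16], and in a cavity [17]. They are also known for power-series electrodynamics with several adjustable couplings, with and without a dilaton [18]. The Gauss–Bonnet triple line has an algebraic description [19], and a tricritical point of scalar condensation was studied in Ref. [20]. To our knowledge, neither three-phase coexistence nor a tricritical point has been found for the two theories of Ref. [1].

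In this paper we reduce both theories to one equation of state that depends on two exponents. We solve for its critical points (Theorem 1). By minimizing the Gibbs free energy globally, we decide when the phase diagram is of Van der Waals type (Theorem 2), when it has a triple point (Theorem 3), and when it has a tricritical point (Theorem 4). Section V D translates these results into conditions on $n$, $\omega$ and $\alpha$. Horizons are spherical and the charge is fixed throughout.

## II. PART A: OLD LAGRANGIAN

In $n+1\ge4$ dimensions we consider

$$I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\,\Big[\mathcal R-(n-1)(\nabla\psi)^2-\mathcal U(\psi)+L\Big],\tag{1}$$

$$L=4\beta^2e^{2\kappa\psi}\left(1-\sqrt{1+\frac{e^{-2(\alpha+\kappa)\psi}\mathcal F}{2\beta^2}}\right),\qquad \mathcal F=F_{\mu\nu}F^{\mu\nu}.\tag{2}$$

The dilaton of Ref. [1] is $(n-1)\psi/2$, and the old Lagrangian is the case $\kappa=\alpha$. We keep $\kappa$ free so that one calculation covers both theories. For the metric

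$$ds^2=-N^2f\,dt^2+\frac{d\rho^2}{f}+\rho^2d\Omega_{n-1}^2,\tag{3}$$

Gauss's law gives the electric field $F_{t\rho}$ and the electromagnetic energy term $\mathcal E(\rho,\psi)$:

$$F_{t\rho}=\frac{Nq\,e^{2\alpha\psi}}{\rho^{n-1}\sqrt{1+\eta}},\qquad \mathcal E=4\beta^2e^{2\kappa\psi}\big(\sqrt{1+\eta}-1\big),\qquad \eta=\frac{q^2e^{2(\alpha-\kappa)\psi}}{\beta^2\rho^{2(n-1)}}.\tag{4}$$

The remaining field equations are

$$N'/N=\rho\,\psi'^2,\tag{5}$$

$$(n-1)\big(N\rho^{n-2}f\big)'=N\rho^{n-1}\Big[\frac{(n-1)(n-2)}{\rho^2}-\mathcal U-\mathcal E\Big],\tag{6}$$

$$2(n-1)\big(N\rho^{n-1}f\psi'\big)'=N\rho^{n-1}\,\partial_\psi(\mathcal U+\mathcal E).\tag{7}$$

The angular Einstein equation follows from these by the Bianchi identity.

## III. PART B: NEW LAGRANGIAN AND CONFORMAL TRANSFORMATION

The BD-BI action in the Jordan frame is

$$I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g_J}\left[\Phi\mathcal R_J-\frac\omega\Phi(\nabla\Phi)^2-\mathcal U_J+4\beta^2\Big(1-\sqrt{1+\mathcal F/2\beta^2}\Big)\right].\tag{8}$$

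Let $\sigma=\sqrt{(n-1)\omega+n}>0$. The transformation

$$g=\Phi^{2/(n-1)}g_J,\qquad \Phi=e^{(n-1)\psi/\sigma},\qquad \mathcal U_J=\Phi^{(n+1)/(n-1)}\mathcal U\tag{9}$$

takes (8) to (1)–(2) with [1, 6]

$$\alpha=\frac{n-3}{2\sigma},\qquad \kappa=-\frac{n+1}{2\sigma}.\tag{10}$$

The scalar profile in Ref. [1] is proportional to $\alpha$, so it is trivial at $n=3$. The scalar still couples to the BI field there, because $\kappa\neq0$. We therefore leave the slope of the profile free.

## IV. PART C: EXACT SOLUTIONS AND THERMODYNAMICS

### A. Black hole solutions

#### 1. Einstein frame

With $x=\rho/b$ and $0<|\lambda|<1$, Eq. (5) is solved by

$$\psi=-\lambda\ln x,\qquad N=(1+\lambda^2)x^{\lambda^2}.\tag{11}$$

As in Refs. [1, 5], the potential is then fixed by the profile. This is a standard device and we claim no novelty for it.

Since $\rho\psi'=-\lambda$, the left sides of (6) and (7) are proportional. Write $\mathcal W(x)=\mathcal U+\mathcal E$ along the solution. The two equations agree exactly when

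$$x\frac{d\mathcal W}{dx}+2\lambda^2\mathcal W=\frac{2\lambda^2(n-1)(n-2)}{\rho^2}-\frac{4(n-1)q^2x^{-2\alpha\lambda}}{\rho^{2(n-1)}\sqrt{1+\eta}}.\tag{12}$$

To integrate this, define the exponents

$$k=\frac{2(n-2+\alpha\lambda)}{1-\lambda^2},\qquad \ell=\frac{n-3+\lambda(\alpha+\kappa)}{1-\lambda^2},\qquad \nu=\frac{n-\lambda^2}{1-\lambda^2},\tag{13}$$

and the variable

$$y=\varepsilon\,x^{-(1-\lambda^2)},\qquad \varepsilon=\Big(\frac{q}{\beta b^{n-1}}\Big)^{1/(k-\ell)},\qquad\text{so that}\quad\eta=y^{2(k-\ell)}.\tag{14}$$

Large $y$ means a small radius. We also set

$$J(y)=\int_0^y\frac{u^{k+1}\,du}{\sqrt{1+u^{2(k-\ell)}}},\qquad P_0=\frac{(n-1)\beta^2\varepsilon^{k-2\ell-2}}{4\pi(1-\lambda^2)},\qquad z=\frac{(n-2)\,\varepsilon^{2\ell-k}}{2b^2\beta^2}.\tag{15}$$

Differentiation shows that the general solution of (12) is

$$\mathcal W=2\Lambda x^{-2\lambda^2}-\frac{\lambda^2(n-1)(n-2)}{(1-\lambda^2)\rho^2}+16\pi P_0\,x^{-2\lambda^2}J(y).\tag{16}$$

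The potential is $\mathcal U=\mathcal W-\mathcal E$, evaluated at $x=e^{-\psi/\lambda}$.

Let $\varpi$ be the area of the unit sphere, and put $p=-\Lambda/(8\pi P_0)$ and $V_0=\varpi(1+\lambda^2)b^n\varepsilon^\nu/(1-\lambda^2)$. Equation (6) integrates to

$$f=\frac{16\pi\,[\mathcal M(\rho)-M]}{(n-1)\varpi N\rho^{n-2}},\qquad \frac{\mathcal M}{P_0V_0}=\frac{p\,y^{-\nu}}{\nu}+\frac{z\,y^{2-\nu}}{2(\nu-2)}+\int_0^y\frac{J(u)}{u^{\nu+1}}\,du.\tag{17}$$

The integration constant $M$ is the mass. It does not enter the potential. We study three families.

| Family | Lagrangian | Dimension | Slope |
|---|---|---|---|
| A | old | $n\ge3$ | $\lambda=\alpha\in(0,1)$ |
| B | new | $n\ge4$ | $\lambda=\alpha\in(0,1)$, i.e. $\omega>(n-9)/4$ |
| C | new | $n=3$ | $0<\lvert\lambda\rvert<1$, $\lambda>-\sigma$ |

Families A and B are the solutions of Refs. [4] and [1], whose radial coordinate is $r=bx^{1+\alpha^2}$. For $\alpha>1$ these have $f<0$ at large $\rho$, so there is no static asymptotic region.

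In family A the last term of (16) equals $\mathcal E$, which leaves two Liouville terms in $\mathcal U$. In families B and C the potential contains $q$ and $\beta$, so only the fixed-charge ensemble compares solutions of a single theory. In all three families

$$k\ge2,\qquad k>\ell,\qquad 3\le\nu<k+2 .$$

#### 2. Jordan frame

For families B and C, Eq. (9) gives

$$ds_J^2=x^{2\lambda/\sigma}ds^2,\qquad \Phi=x^{-(n-1)\lambda/\sigma}.$$

The conformal factor is regular and positive at the horizon. The surface gravity and the Wald entropy are therefore the same as in the Einstein frame.

### B. Thermodynamic properties and equation of state

From now on $\rho$, $x$ and $y$ denote horizon values. We have

$$T=\frac{Nf'}{4\pi},\qquad S=\frac{\varpi\rho^{n-1}}4,\qquad P=-\frac{\Lambda}{8\pi},\qquad V=\frac{V_0\,y^{-\nu}}{\nu}.$$

Equations (6) and (17) give $dM=T\,dS+V\,dP$ at fixed $q,\beta,b$. Put $\tau=T/T_0$, with $T_0=4(1+\lambda^2)b\varepsilon P_0/(n-1)$. Then Eq. (6) at the horizon becomes the equation of state

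$$F(y)\equiv\tau y-\frac z2y^2+J(y)-p=0.\tag{18}$$

At fixed $q$ and $b$ we have $z\propto\beta^{-k/(k-\ell)}$. Thus $z$ decreases from $\infty$ to $0$ as $\beta$ increases.

Ref. [1] uses a different pressure and volume:

$$\tilde P=P\,(y/\varepsilon)^\chi,\qquad \tilde V=V(y/\varepsilon)^{-\chi}.$$

Here $\chi=2\alpha^2/(1-\alpha^2)$ in the Einstein frame, and $\chi$ is $(n-1)/(n-3)$ times larger in the Jordan frame. In these variables

$$dM=T\,dS+\tilde V\,d\tilde P-\chi PV\,d\ln y,\tag{19}$$

so the first law acquires an extra term. Two black holes of different size with the same $\tilde P$ have different $\Lambda$, and hence solve different theories.

The value of $\chi$ is the only difference between the two equations of state of Ref. [1], so it accounts for the whole frame dependence found there. For $\chi=0$ all thermodynamic quantities agree in the two frames. We give the critical points for every $\chi\ge0$, and take $\chi=0$ whenever we compare free energies.

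## V. PART D: P–V CRITICALITY AND PHASE STRUCTURE

### A. Critical points

Although $J$ is hypergeometric, its second derivative is elementary:

$$h(y)\equiv J''(y)=\frac{y^k\,[\,k+1+(\ell+1)\eta\,]}{(1+\eta)^{3/2}}.\tag{20}$$

The first derivative of $y^\chi(\tau y-zy^2/2+J)$ is $y^\chi H$, where

$$H=(\chi+1)\tau-\tfrac12(\chi+2)zy+\chi J/y+J'.$$

The criticality conditions $H=H'=0$ are linear in $z$ and $\tau$. Using $yJ'-J=\int_0^yu\,h(u)\,du$, their solution is

$$z=\frac{2}{\chi+2}\Big[h(y)+\chi\int_0^1v\,h(vy)\,dv\Big],\tag{21}$$

$$\tau_c=\frac{yh-J'+\chi(J'-2J/y)}{\chi+1},\qquad p_c=\frac{y^2h-2yJ'+2J}{(\chi+1)(\chi+2)}.\tag{22}$$

These equations give all critical points, parametrized by $y$. For $\chi=0$, Eq. (21) is simply $h(y)=z$.

As a check, take the first rows of Tables I and II of Ref. [1], for which Eq. (15) gives $z\approx2.514$. Substituting the tabulated radii $1.240340$ (Jordan) and $1.242259$ (Einstein) in the right side of (21) gives $2.514$ in both cases.

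One more derivative gives $h'=y^{k-1}(1+\eta)^{-5/2}\mathcal Q(\eta)$, where

$$\mathcal Q=k(k+1)+\big[k+\ell+2k\ell-2(k-\ell)^2\big]\eta+\ell(\ell+1)\eta^2.\tag{23}$$

The discriminant of this quadratic is $(k-\ell)^2\mathcal D$, with

$$\mathcal D=(2k+2\ell-1)^2-24k\ell.\tag{24}$$

**Theorem 1.** Fix $q$ and $b$, and take $\chi=0$ unless stated otherwise.

1. If $\ell>0$ and $\mathcal D\le0$, there is exactly one critical point for every $\beta$ and every $\chi\ge0$. It has positive temperature and pressure. For $\chi=0$, its radius increases with $\beta$, while $T_c$ and $P_c$ decrease.
2. If $\ell>0$ and $\mathcal D>0$, then $h$ has one local maximum $z_+=h(y_a)$ and one local minimum $z_-=h(y_b)>0$, with $y_a<y_b$ given by the roots of $\mathcal Q$. The equation $h=z$ has three solutions for $z_-<z<z_+$, and one for $z\notin[z_-,z_+]$.
3. If $\ell\le0$, the equation $h=z$ has at most two solutions, and at most two locally stable black holes exist at given $T$ and $P$. For $z>\max h$ there is no critical point and at most one locally stable black hole.

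*Proof.* Let $\ell>0$. Then $h$ is positive, $h(0)=0$ and $h(\infty)=\infty$. If $\mathcal D\ge0$, the middle coefficient of $\mathcal Q$ is at most $\frac12-k-\ell-2k\ell<0$. Hence $\mathcal Q$ has no real root, one positive double root, or two positive roots, according as $\mathcal D<0$, $\mathcal D=0$ or $\mathcal D>0$. This proves part 2.

For $\mathcal D\le0$, $h$ is strictly increasing. So the right side of (21) increases from $0$ to $\infty$, and the critical point is unique. From (20),

$$\frac{yh}{J'}=\frac{k+1+(\ell+1)\eta}{1+\eta}>1,\qquad\text{and hence}\quad yJ'>2J .\tag{25}$$

Thus $\tau_c>0$. The numerator of $p_c$ equals $\int_0^yu^2h'(u)\,du$, which is positive.

For the dependence on $\beta$, put $X=y/\varepsilon$, $s=2(k-\ell)$ and $\eta_0=\varepsilon^s\propto\beta^{-2}$. Then (18) reads

$$P=a_1TX-\tfrac12a_2X^2+a_3\int_0^Xw,\qquad w=X^{k+1}(1+\eta_0X^s)^{-1/2},$$

where the $a_i$ are positive and independent of $\beta$. At the critical point,

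$$X^k\,\frac{k+1+(\ell+1)\eta}{(1+\eta)^{3/2}}=\frac{a_2}{a_3}.$$

The fraction on the left decreases with $\eta$, and $\eta_c$ increases with $z$. So $X_c$ decreases with $\beta$, and the critical radius increases. Next,

$$a_1T_c=\max_X\,(a_2X-a_3w),\qquad P_c=\max_X\Big(\tfrac12a_2X^2-a_3Xw+a_3\int_0^Xw\Big).$$

The function $m=-\partial w/\partial\eta_0$ is positive. It increases with $X$, since $d\ln m/d\ln X>\ell+1$. The $\eta_0$-derivatives of the two maximized expressions are $a_3m$ and $a_3(Xm-\int_0^Xm)$, and both are positive. This proves part 1.

Finally let $\ell\le0$. For $\ell=0$, $\mathcal Q$ is linear with one positive root, and $h(\infty)=1$. For $\ell<0$ we have $h(\infty)=0$, and there are two cases.

- If $-1\le\ell<0$, the $\eta^2$ coefficient is nonpositive, so $\mathcal Q$ has exactly one positive root.
- If $\ell<-1$, $h$ changes sign once, and one of the two roots of $\mathcal Q$ lies where $h<0$.

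In every case $h$ has a single nondegenerate extremum in the region $h>0$. So $F''=h-z$ has at most two zeros, and $F$ has at most four. Locally stable black holes are the zeros at which $F$ passes from negative to positive (see (26) below), so there are at most two. For $z>\max h$, $F$ is strictly concave and there is at most one. ∎

### B. Global phase structure

A critical point need not be thermodynamically stable, so we now compare free energies. Assume $\ell>0$ and $p>0$. In units of $P_0V_0$, the function $\mathcal M-TS$ is

$$\mathcal G(y)=\frac{p\,y^{-\nu}}\nu-\frac{\tau\,y^{1-\nu}}{\nu-1}+\frac{z\,y^{2-\nu}}{2(\nu-2)}+\int_0^y\frac{J(u)}{u^{\nu+1}}\,du,\qquad \mathcal G'=y^{-\nu-1}F.\tag{26}$$

Its stationary points are the black holes at the given $T$ and $P$, and its values there are their Gibbs free energies. We call a global minimizer of $\mathcal G$ a *phase*. We use five facts.

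**(a)** $F$ is negative for small $y$ and positive for large $y$, locally uniformly in $(z,\tau,p)$. So phases exist, they stay locally in compact sets, and a limit of phases is a phase.

**(b)** Between two local minima of $\mathcal G$, $F$ is first positive and then negative, and it vanishes at both ends. So $F''=h-z$ changes sign from $-$ to $+$ between them. Since $F'''=h'$ has at most two zeros, $F$ has at most five, counted with multiplicity.

**(c)** Raising $\tau$ adds an increasing function of $y$ to $\mathcal G$. Hence every phase at a higher $\tau$ is less than or equal to every phase at a lower $\tau$. By (18), the phases run from $\infty$ to $0$ as $\tau$ runs over the real line. By (a), a value of $y$ that is never a phase on an isobar lies between two coexisting phases. We say that it is *jumped over*.

**(d)** For $\tau\le0$, $F/y^2$ is strictly increasing by (25). So coexistence forces $T>0$. A phase with $T>0$ is an outermost horizon, because $\mathcal M(\rho')-M\ge T[S(\rho')-S(\rho)]>0$ for $\rho'>\rho$.

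**(e)** At a zero of $F$ we have $yF'=p-\Pi(y)$, where

$$\Pi=\tfrac12zy^2-yJ'+J,\qquad \Pi'=y(z-h).$$

So $y$ is jumped over whenever $p<\Pi(y)$. At a solution $c$ of $h=z$, $\Pi(c)$ is the critical pressure.

**Theorem 2.** Let $\ell>0$. For every $\beta$ there is a first-order transition at all sufficiently small $p>0$. Suppose also that $\mathcal D\le0$, or that $z\notin(z_-,z_+)$. Then every isobar with $0<p<p_c$ has exactly one first-order transition, and isobars with $p\ge p_c$ have none.

*Proof.* $\Pi$ is positive for small $y$, so the first claim follows from (e).

Under the second hypothesis $h-z$ changes sign only once, at some $c$, and $\Pi$ has its maximum $p_c$ there. For $p\ge p_c$, the function $\tau(y)$ defined by (18) is strictly decreasing, so $F$ has only one zero. For $p<p_c$, the point $c$ is jumped over. Two jumps would span disjoint open intervals by (c), and each would contain $c$ by (b). ∎

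**Theorem 3.** Let $\ell>0$ and $\mathcal D>0$. There are numbers $z_-\le z_1<z_2<z_+$ such that three phases coexist at positive pressure if and only if $z_1<z<z_2$. For each such $z$:

1. The triple point $(\tau_{\rm tr},p_{\rm tr})$ is unique and has $\tau_{\rm tr}>0$. Both coordinates increase with $z$.
2. The two outer critical points are globally stable, and both have pressure greater than $p_{\rm tr}$.
3. Below $p_{\rm tr}$, each isobar has one small/large transition. Between $p_{\rm tr}$ and the lower of these two critical pressures, each isobar has a small/intermediate and an intermediate/large transition.

As $z\to z_2$, the intermediate and large phases merge at a critical end point.

*Proof.* Suppose $y_1<y_2<y_3$ are coexisting phases. Then $F$ has five zeros, all simple by (b). So $z_-<z<z_+$, and the roots $c_1<y_a<c_2<y_b<c_3$ of $h=z$ satisfy

$$y_1<c_1<y_2<c_3<y_3.\tag{27}$$

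Let $Z$ be the set of $z$ for which a triple point with $p>0$ exists. Let $F_c$ denote $J$ minus its quadratic Taylor polynomial at $c$. This is $F$ at the critical values belonging to $c$:

$$F_c(u)=\tfrac12\int_c^u(u-v)^2h'(v)\,dv.\tag{28}$$

*Step 1: $Z$ is not empty.* Fix $\theta<1$ close to $1$. For $0<c\le y_a$, impose

$$F(\theta c)=F(c)=0,\qquad \mathcal G(\theta c)=\mathcal G(c).$$

These conditions are linear in $(z,\tau,p)$. They are nonsingular, because a nonzero quadratic vanishing at $\theta c$ and $c$ has constant sign in between. So they fix $(z,\tau,p)$ continuously in $c$.

The last condition forces a third zero $m\in(\theta c,c)$ of $F$. The interpolation remainder formula then gives

$$F(y)=\tfrac16(y-\theta c)(y-m)(y-c)\,h'(\xi),$$

with $h'(\xi)>0$ when $0\le y\le y_a$. Hence $p=-F(0)>0$, and $\theta c$ and $c$ minimize $\mathcal G$ on $(0,y_a]$.

Consider the continuous function $\Gamma(c)=\min_{y\ge y_a}\mathcal G(y)-\mathcal G(c)$. By Rolle's theorem, $z=h(\xi')$ for some $\xi'\in(\theta c,c)$. For small $c$ this gives $z<z_-$, so $F$ has no further zero and $\Gamma>0$.

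At $c=y_a$, $F$ tends to $F_{y_a}$ as $\theta\to1$, and $F_{y_a}<0$ on $(y_a,y_b]$ by (28). So $\Gamma(y_a)<0$ once $\theta$ is close enough to $1$. Hence $\Gamma$ vanishes at some $c<y_a$, which gives a third phase.

*Step 2: uniqueness at given $z$.* Take two triple points, and shift their functions $\mathcal G$ and $\tilde{\mathcal G}$ to have minimum zero. The difference $E=\tilde{\mathcal G}-\mathcal G$ is nonnegative at each $y_i$ and nonpositive at each $\tilde y_i$. By (27), it vanishes in each of $(0,c_1)$, $(c_1,c_3)$ and $(c_3,\infty)$. So the function

$$y^{\nu+1}E'=(\tilde\tau-\tau)y-(\tilde p-p)$$

has two zeros. It therefore vanishes identically, and the triple points coincide.

*Step 3: $Z$ is open.* The three minima are nondegenerate, and no fourth can appear by (b). Differentiating $\mathcal G(y_i)=G_0$ gives

$$\frac{dp}{\nu}y_i^{-\nu}-\frac{d\tau}{\nu-1}y_i^{1-\nu}+\frac{dz}{2(\nu-2)}y_i^{2-\nu}-dG_0=0,\qquad i=1,2,3.$$

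Descartes' rule of signs holds for real exponents [21]. A nonzero combination of four powers with three positive zeros therefore has nonzero coefficients of alternating sign. Thus $dp$, $d\tau$ and $dz$ are nonzero and share a sign. By the implicit function theorem the triple point persists as $z$ varies, with $\tau$ and $p$ increasing in $z$. Together with (d) and Step 2, this proves part 1.

*Step 4: stability of the critical points.* Put

$$\Psi(c,y)=\int_c^yu^{-\nu-1}F_c(u)\,du .$$

This is $\mathcal G(y)-\mathcal G(c)$ at the critical point $c$. Call $c$ *stable* if $\Psi(c,y)>0$ for all $y\ne c$. Call it *marginal* if $\Psi\ge0$ with equality at some $y\neq c$. From (28),

$$\partial_c\Psi=-\tfrac12h'(c)\int_c^yu^{-\nu-1}(u-c)^2\,du.\tag{29}$$

If $c$ and $y$ both lie in $(0,y_a]$, or both in $[y_b,\infty)$, then (28) gives $\Psi>0$ for $y\neq c$. Combining this with (29) gives two statements.

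- If $c<y_a$ is stable or marginal, every smaller $c$ is stable. So at most one $c<y_a$ is marginal.
- If $c>y_b$ is stable, every larger $c$ is stable.

Now let $F$ belong to a triple point and take $c=c_1$. The zeros of $F$, $F'$ and $F''$ interlace, so $F'(c_1)$ is negative and is the minimum of $F'$ on $(0,y_2]$. Thus $F_c-F$ is affine with positive slope $-F'(c_1)$, and $F_c$ increases on $(0,y_2]$.

It follows that $\Psi(c,y)>0$ on $(0,y_2]\setminus\{c\}$, and that $F_c>F$ on $[y_2,\infty)$. For $y>y_2$ we then have

$$\Psi(c,y)>\Psi(c,y_2)+\mathcal G(y)-\mathcal G(y_2)>0 .$$

So $c_1$ is stable. The mirror argument, starting from $[y_2,\infty)$, shows that $c_3$ is stable.

In both cases $F_c-F$ has positive slope and is negative at $y_1$ or $y_2$, respectively. It is therefore negative at $0$, which means $p_c>p$. This proves part 2.

*Step 5: $Z$ is one interval.* Let $z''$ be the right end of a component of $Z$. As $z\uparrow z''$, $\tau$ and $p$ increase and are bounded by the critical values at $c_1$. So they converge, with $p>0$. Along a subsequence the three phases converge to phases, and we examine the possibilities.

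- They cannot stay distinct, because $z''\notin Z$.
- They cannot all merge, because $F$ would have a fivefold zero, whereas the zeros of $h'$ are simple.
- The pair $y_2,y_3$ cannot merge alone. The limit of $c_3$ would be marginal, although smaller values of $c_3$ are stable.

So $y_1$ and $y_2$ merge at a marginal point $c\le y_a$ with $h(c)=z''$. We have $c\ne y_a$, because $F_{y_a}$ has a fourfold zero at $y_a$, which is not a minimum of $\mathcal G$. By Step 4 this $c$ is unique. All components therefore have the same right end $z_2<z_+$, so there is only one component.

*Step 6: isobars.* If $y$ is a phase at $(\tau,p)$, it is the only phase at $(\tau+\delta,\,p+\delta y)$ for any $\delta>0$. This is because $F(u)$ changes by $\delta(u-y)$.

Hence $y_2$ is a phase on every isobar above $p_{\rm tr}$. Below both critical pressures, $c_1$ and $c_3$ are jumped over by (e). There are then two jumps, and by (b) no more.

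Below $p_{\rm tr}$, a phase $y\in[c_1,c_3]$ would be the only phase at some point of the isobar $p_{\rm tr}$. That contradicts (c), since $y_1<y<y_3$. So a single jump crosses both $c_1$ and $c_3$. This proves part 3. ∎

By Theorems 1–3, **a triple point exists for some $\beta$ if and only if $\ell>0$ and $\mathcal D>0$.** Its three black holes solve one theory with one value of $\Lambda$. Their coexistence therefore does not depend on interpreting $\Lambda$ as a pressure.

### C. Tricritical point

We use "tricritical" in the sense of Griffiths [22], for a point at which three coexisting phases become identical. Let $\beta'$, $\gamma'$ and $\delta'$ be the exponents of the volume jump, the compressibility and the critical isotherm.

**Theorem 4.** Let $\ell>0$ and $\mathcal D=0$, and define $y_*$ and $z_*$ by

$$\eta_*=\sqrt{\frac{k(k+1)}{\ell(\ell+1)}},\qquad z_*=h(y_*).\tag{30}$$

At $z=z_*$ the critical point is globally stable and has $\beta'=1/4$, $\gamma'=1$, $\delta'=5$. The triple points of Theorem 3 and their three phases converge to it as $\mathcal D\downarrow0$.

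*Proof.* Here $\eta_*$ is the double root of $\mathcal Q$. So

$$F_{y_*}=C(y-y_*)^5+O\big((y-y_*)^6\big),\qquad C>0,$$

and $y_*$ is its only zero. This gives global stability and $\delta'=5$. On the critical isochore $F'=\tau-\tau_c$, which gives $\gamma'=1$.

For $\tau=\tau_c-\delta$, put $y-y_*=\delta^{1/4}\xi$ and $p-p_c+\delta y_*=\delta^{5/4}\zeta$. Then

$$\delta^{-5/4}F=C\xi^5-\xi-\zeta+O(\delta^{1/4}).$$

At $\delta=0$, the two conditions $F=0$ and the equal-area condition are solved by $\xi=\pm C^{-1/4}$, $\zeta=0$, with nonsingular Jacobian. The implicit function theorem continues this solution to small $\delta>0$. Since $F$ has at most three distinct zeros, these two points are the phases. So the volume jump scales as $\delta^{1/4}$.

As $\mathcal D\downarrow0$, we have $z_\pm\to z_*$ and $c_1,c_3\to y_*$, so $y_2\to y_*$ by (27). The relations $F(y_2)=0$ and $F'(c_1)<0<F'(y_2)$ force $F\to F_{y_*}$. By (a), $y_1$ and $y_3$ also tend to $y_*$. ∎

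At a critical point with $h'>0$, the same scaling with a cubic term gives the usual exponents $1/2$, $1$, $3$.

### D. Discussion of the results: BD-BI vs dilatonic BI

#### 1. BD-BI black holes with $n\ge4$ (family B)

Equations (10) and (13) give

$$\ell=\frac{(n-1)(n-3)(\omega+1)}{\sigma^2(1-\alpha^2)}.\tag{31}$$

By Theorems 1 and 2, the small/large transition exists for every $\beta$ if and only if $\omega>-1$. The threshold is the value of $\omega$ that appears in the string effective action. Within family B, the range $\omega\le-1$ occurs only for $n=4$, where it is $-5/4<\omega\le-1$.

With $d=n-3$, Eq. (24) becomes

$$(1-\alpha^2)^2\mathcal D=\Big(25+\frac{112}d+\frac{64}{d^2}\Big)\alpha^4+\Big(12d+126+\frac{144}d\Big)\alpha^2-3(2d+3)(2d-1).\tag{32}$$

The right side is negative at $\alpha=0$ and increases with $\alpha^2$. At $\alpha=1$ it equals $160+256/d+64/d^2-12d^2$, which is positive exactly for $d\le4$. Solving the quadratic and using $\sigma^2=d^2/4\alpha^2$ gives Table I.

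**Table I.** Values of $\omega$ for which family B has a triple point.

| $n$ | Tricritical condition | Triple point for | $\omega_*$ |
|---|---|---|---|
| 4 | $67\alpha^4+94\alpha^2=5$ | $-1<\omega<\omega_*$ | $(4\sqrt{159}-33)/60\approx0.29$ |
| 5 | $97\alpha^4+222\alpha^2=63$ | $-1<\omega<\omega_*$ | $(8\sqrt2-17)/21\approx-0.27$ |
| 6 | $125\alpha^4+378\alpha^2=243$ | $-3/4<\omega<\omega_*$ | $(4\sqrt{51}-51)/60\approx-0.37$ |
| 7 | $19\alpha^4+70\alpha^2=77$ | $-1/2<\omega<\omega_*$ | $(32\sqrt{42}-399)/462\approx-0.41$ |
| $\ge8$ | none | none | none |

For $\omega>\omega_*$, and for all allowed $\omega$ when $n\ge8$, the phase diagram is of Van der Waals type at every $\beta$. Every parameter set tabulated in Ref. [1] lies in this region. Theorem 1 shows that the critical points found there are unique and persist for all $\beta$. For $\chi=0$, it also proves the trends in $\beta$ seen in Tables V and VI of that paper.

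#### 2. Old Lagrangian (family A)

Here $k=2(\nu-2)$ and $\ell=\nu-3>0$, so

$$\mathcal D=3(2\nu-3)(7-2\nu).\tag{33}$$

For $n\ge4$ we have $\nu>4$, and the phase diagram is always of Van der Waals type. For $n=3$, a triple point exists for an open interval of $\beta$ if and only if $0<\alpha^2<1/5$. The potential in this family is the standard one and does not depend on the charge.

At $\alpha^2=1/5$ we have $k=3$, $\ell=1/2$, $\eta_*=4$ and $J=\frac25(\sqrt{1+\eta}-1)$. Equations (15), (22) and (30) then give the four-dimensional tricritical point:

$$b\,\beta^3q^2=\frac{5^{5/4}}{256},\qquad \rho_c^2=\frac q{2\beta},\qquad T_c=\frac{3\beta}{2\pi\,5^{1/4}},\qquad P_c=\frac{(\sqrt5-1)\beta^2}{4\pi}.\tag{34}$$

With the pressure $-\Lambda/8\pi$, the exponents of these black holes are therefore not always those of the Van der Waals fluid.

In the limit $\alpha\to0$ at $n=3$ we get $\ell=0$, $z=1/(2\beta q)$, $\max h=\sqrt2$ and $h(\infty)=1$. This reproduces the Einstein-BI thresholds $\beta q=1/\sqrt8$ and $\beta q=1/2$ of Ref. [9].

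#### 3. Four-dimensional BD-BI black holes (family C)

Here $k=2/(1-\lambda^2)$ and $\ell=-\lambda k/\sigma$, with $\sigma=\sqrt{2\omega+3}$. For $\lambda>0$, part 3 of Theorem 1 applies. For $\lambda<0$ we have $\ell>0$ and

$$(1-\lambda^2)^2\mathcal D=\Big(3+\lambda^2+\frac{4|\lambda|}\sigma\Big)^2-\frac{96|\lambda|}\sigma.\tag{35}$$

This is positive for small $|\lambda|$, so triple points occur for every $\omega>-3/2$. Since $(3+\lambda^2)^2\ge16|\lambda|$, they occur for every $\lambda\in(-1,0)$ once $\omega\ge33/2$.

## VI. CONCLUSIONS

We have obtained the critical points of BD-BI and BI-dilaton black holes in closed parametric form, including those computed numerically in Ref. [1]. The frame dependence of those values comes entirely from the definition of the pressure. With $P=-\Lambda/8\pi$ the two frames agree.

The signs of $\ell$ and $\mathcal D$ then determine the type of phase diagram. Van der Waals behavior is one of the possibilities. The same solutions also have globally stable triple points, critical end points and tricritical points. For the solutions of Ref. [1] these occur in five to eight spacetime dimensions, in the ranges of Table I. They also occur in four dimensions for both Lagrangians.

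Three limitations remain. Stability has been established among the static spherical solutions of each family, and not against other saddles or dynamical perturbations. The endpoints $z_1$ and $z_2$ are not known in closed form, although $z_\pm$ are. For $\ell\le0$ we have counted the critical points and excluded triple points, but we have not classified the reentrant transitions that may occur there.
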